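\documentclass[11pt,letterpaper]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}{\operatorname{tw}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fully-dynamic Approximation of Planar Treewidth\\ in Subpolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that maintains a constant-factor approximation to the treewidth of a planar graph under edge insertions and deletions, in amortized $n^{o(1)}$ time per update, however large the treewidth is. Earlier algorithms with a constant ratio need time exponential in the treewidth, and the earlier algorithm whose time does not depend on the treewidth has ratio $n^{o(1)}$. Our structure also reports balanced separators, and the bags of a tree decomposition, whose size is within a constant factor of the treewidth.
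\end{abstract}

\section{Introduction}

Dynamic algorithms for treewidth go back to Bodlaender~\cite{Bod}, who handled graphs of treewidth $2$. The first algorithm for arbitrary treewidth is due to Goranci, R\"acke, Saranurak, and Tan~\cite{GRST}. For graphs of bounded degree, it maintains an $n^{o(1)}$-approximation in $n^{o(1)}$ time per update. A constant ratio was obtained by Korhonen, Majewski, Nadara, Pilipczuk, and Soko{\l}owski~\cite{KMNPS}, with amortized update time $2^{w^{\OO(1)}}n^{o(1)}$ when the treewidth never exceeds a given bound $w$. Korhonen~\cite{Kor} improved this to $2^{\OO(w)}\log n$.

For general graphs, there is a reason for the expensive dependence on $w$: under the Small Set Expansion hypothesis, treewidth has no polynomial-time constant-factor approximation~\cite{WAPL}. This reason does not apply to planar graphs. Seymour and Thomas~\cite{ST94} gave a polynomial-time $3/2$-approximation, and a constant ratio is possible in near-linear time~\cite{KT,GX}. Still, no dynamic algorithm has taken advantage of planarity here. When the treewidth is about $\log^2 n$, for example, the bounds above give no constant ratio in truly sublinear update time, and neither does periodic recomputation.

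We show that for planar graphs the dependence on the width can be removed altogether. No bound on the width has to be given in advance, which for planar graphs also addresses a direction raised in~\cite{Kor}.

\subsection{Maintaining the width without a bound on it}

Let $G$ be a graph on $n$ vertices that starts with no edges and undergoes edge insertions and deletions. We assume that $G$ is always planar, but no embedding is supplied. Write $t=\tw(G)+1$ for the current graph.

\paragraph{Results.} Both theorems allow $n^{1+o(1)}$ time for initialization.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ and a deterministic data structure that, in amortized $n^{o(1)}$ time per update, maintains an integer $\tau$ with $\tau\le t\le C\tau$.
\end{theorem}

Branchwidth, and for planar graphs the side length of the largest grid minor, are within constant factors of treewidth~\cite{RS10,RST}. They are thus approximated as well.

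\begin{theorem}\label{thm:queries}
The data structure also supports the following queries.
\begin{enumerate}
\item Given $Q\subseteq V(G)$, return a set of $\OO(t)$ vertices whose removal leaves at most $|Q|/2$ vertices of $Q$ in each component. This takes amortized $(|Q|+t)\,n^{o(1)}$ time.
\item Navigate a rooted tree decomposition, of width $\OO(t)$ and depth $\OO(\log n)$, of the component of a given vertex. Returning the root, or the bag and the children of a node already returned, takes amortized $t\,n^{o(1)}$ time. All answers between two updates refer to the same decomposition.
\end{enumerate}
\end{theorem}

\paragraph{Techniques.} We never repair a decomposition of near-optimal width. We keep the much wider hierarchy of~\cite{GRST} and test its clusters lazily: a cluster is tested again only after $\Omega(t)$ of its vertices have been touched by changes. Our analysis shows that these local and outdated tests bound the current treewidth, with a loss that does not grow with the number of levels.

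A test has to run in $t\,n^{o(1)}$ time, although a graph of treewidth $t$ may need $\Omega(t^2)$ vertices to exhibit it. We use the hierarchy to find a separator that is too large by a factor $n^{o(1)}$, but is connected in the dual graph. We then sweep along it with a short curve, which we keep short using a dynamic minimum cut oracle~\cite{FGMPP}. The choice between a short chord and two crossing families of paths is familiar from proofs of the planar grid theorem (see~\cite{RST}). Our recursion on regions is that of Robertson and Seymour~\cite{RS13}.

\subsection{Article outline}

Section~\ref{sec:prelim} states the results we rely on and passes to a plane graph of bounded degree. Section~\ref{sec:lazy} proves Theorem~\ref{thm:main}, assuming one subroutine. That subroutine is given in Section~\ref{sec:sep}. Section~\ref{sec:queries} proves Theorem~\ref{thm:queries}.

\section{Preliminaries}\label{sec:prelim}

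For a vertex set $Z$, let $N(Z)$ be the set of vertices outside $Z$ with a neighbor in $Z$. A \emph{plane graph} is given by its rotation system, and each component is drawn on its own sphere.

\paragraph{Havens and brambles.} We use the following results of Seymour and Thomas~\cite{ST93}. A graph $H$ with $\tw(H)+1=k$ has a \emph{haven}: a map $\beta$ that assigns to each set $Y$ of fewer than $k$ vertices a component $\beta(Y)$ of $H-Y$, such that $Y\subseteq Y'$ implies $\beta(Y')\subseteq\beta(Y)$. Also, any family of pairwise intersecting connected subgraphs of $H$ can be hit by $k$ vertices.

\paragraph{Dynamic data structures.} We use three deterministic structures as black boxes.

\begin{theorem}[Holm and Rotenberg~\cite{HR}]\label{thm:embed}
An embedding of a fully-dynamic planar graph can be maintained in amortized $\OO(\log^3 n)$ time per update. Apart from the updates themselves, the embedding is changed by amortized $\OO(\log n)$ flips per update. A flip moves or mirrors a subgraph attached at one or two vertices.
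\end{theorem}

\begin{theorem}[Goranci et al.~{\cite[Section 9.5]{GRST}}]\label{thm:hier}
Let $H$ be a fully-dynamic graph of bounded degree with $\OO(n)$ vertices. In amortized $n^{o(1)}$ time per update, one can explicitly maintain sets $E(H)=E_0\supseteq E_1\supseteq\dots\supseteq E_h=\emptyset$, with $h=\OO(\log n)$, such that every component of $H-E_{i+1}$ has at most $\Gamma\cdot(\tw(H)+1)$ vertices incident to $E_i$, where $\Gamma=n^{o(1)}$.
\end{theorem}

Here $E_i$ is the edge set of the $i$th contracted graph in their expander hierarchy. The vertices being counted lie in a single bag of their tree decomposition.

\begin{theorem}[Filtser et al.~{\cite[Theorem 1.1 and the remark after it]{FGMPP}}]\label{thm:cut}
A plane graph with $\OO(n)$ vertices can be maintained under edge deletions and embedding-preserving edge insertions in amortized $n^{o(1)}$ time per update. A query with vertices $a,c$ returns an $a$--$c$ edge cut of at most twice the minimum size, in amortized time $n^{o(1)}$ plus the size of the output.
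\end{theorem}

Their result, which builds on~\cite{FGPP}, gives ratio $1+\varepsilon$, but ratio $2$ is enough here. We also use dynamic connectivity in polylogarithmic amortized time~\cite{HLT}. Its Euler tour trees let us count and list the marked vertices of a component, in polylogarithmic time per count and per listed vertex.

\paragraph{The medial graph.} Embed $G$ using Theorem~\ref{thm:embed}. The \emph{medial graph} has a vertex for each edge of $G$, and an edge for each corner, joining the two edges that form the corner. Subdivide each of its edges twice, and let $M$ be the disjoint union of the result and its mirror image. Then $M$ is a simple plane graph with $\OO(n)$ vertices, all of degree $2$ or $4$. Throughout,
\[
k=\tw(M)+1,
\]
with $k=1$ if $M$ is empty.

The mirror image is there to make flips local. Each edge of $G$ has two vertices in $M$, with opposite rotations. Each corner has two paths, attached to these vertices in the unique way that agrees with the rotations. An update or a flip changes only $\OO(1)$ corners, and so changes only $\OO(1)$ edges of $M$. In particular, mirroring a subgraph just exchanges its two copies. We perform the deletions before the insertions, so that all intermediate graphs are plane. Thus an update to $G$ causes amortized $\OO(\log n)$ embedding-preserving updates to $M$.

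For a vertex $x$ of $M$, let $\pi(x)=\{u,v\}$ if $x$ represents the edge $uv$, and $\pi(x)=\{v\}$ if $x$ subdivides a corner at $v$. Each component $K$ of $M$ represents a component $G_K$ of $G$.

\begin{lemma}\label{lem:medial}
Applying $\pi$ to the bags of a tree decomposition of $K$ gives a tree decomposition of $G_K$. Moreover, $t/2\le k\le 6t$.
\end{lemma}
\begin{proof}
For $v\in G_K$, the set $K_v=\{x\in K: v\in\pi(x)\}$ is connected, and $K_u$ meets $K_v$ whenever $uv$ is an edge. This gives the first claim, and hence $t\le 2k$.

For a connected plane graph with at least two edges, the carving width of the medial graph is twice the branchwidth~\cite{ST94}, and so it is at most $2t$~\cite{RS10}. A carving of width $c$ gives a tree decomposition with bags of size at most $3c$: at each node, take the endpoints of the edges in its at most three cuts. Subdividing edges cannot increase the treewidth beyond the maximum of $2$ and its old value. A component of $G$ with a single edge contributes treewidth $2$. Hence $k\le 6t$.
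\end{proof}

We maintain $M$ in the structures of Theorems~\ref{thm:hier} and~\ref{thm:cut}. We maintain connectivity in each graph $M-E_i$, and we store each face of $M$ in a balanced search tree. All of this takes amortized $n^{o(1)}$ time per update of $G$.

\begin{definition}
A \emph{level-$i$ cluster} is a component of $M-E_{i+1}$, for $-1\le i<h$. For $i\ge0$, its \emph{terminals} are its vertices incident to $E_i$.
\end{definition}

The clusters of level $h-1$ are the components of $M$, and those of level $-1$ are single vertices. A cluster has at most $\Gamma k$ terminals.

\section{Analyzing the lazy algorithm}\label{sec:lazy}

A \emph{scale} is a power of two $r$ with $1\le r=\OO(n)$. We only ever run a subroutine at a scale $r=\Theta(k)$, and all time bounds assume this. Changes that a subroutine makes to the cut and connectivity structures are undone before it returns. They do not count as changes to $M$.

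\begin{definition}
An \emph{$r$-region} is a connected vertex set $Z$ of $M$ with $|N(Z)|\le120r$. It is represented by $N(Z)$ and one vertex of $Z$.
\end{definition}

We need the following subroutine, whose proof is deferred to Section~\ref{sec:sep}.

\begin{lemma}\label{lem:split}
Let $Z$ be an $r$-region and let $\emptyset\ne W\subseteq Z$. The procedure $\textsc{split}(Z,W,r)$ either fails, in which case $k>r/2$, or returns a set $P\subseteq Z$ with $|P|\le60r$ together with the components of $M[Z\setminus P]$. These components are called the \emph{children} of $Z$. Each is an $r$-region containing at most $|W|/2$ vertices of $W$. The time is $(k+|W|)\,n^{o(1)}$ if $W$ is given as a list, and $k\,n^{o(1)}$ if $W=Z$.
\end{lemma}

\begin{definition}
Let $X$ be a cluster of level $i\ge0$ with terminal set $T$. To \emph{test} $X$ at scale $r$, start with the component of $M$ containing $X$, which is an $r$-region. Recursively call $\textsc{split}(Z,T\cap Z,r)$ on every region $Z$ with $|T\cap Z|>r$. The test \emph{passes} if no call fails.
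\end{definition}

The recursion has depth $\OO(\log n)$, and at each depth at most $|T|/r=\OO(\Gamma)$ regions are split. So a test takes $k\,n^{o(1)}$ time. If it fails, then $k>r/2$.

\begin{definition}
For each scale $r$ and level $i\ge0$, each vertex of $M$ is either \emph{clean} or \emph{dirty}. A vertex becomes dirty when an incident edge is inserted or deleted, or enters or leaves $E_i$ or $E_{i+1}$. When a level-$i$ cluster passes a test at scale $r$, all its vertices become clean, and this test becomes their \emph{last test}. The scale $r$ is \emph{settled} if, at every level $i\ge0$, every cluster has fewer than $r$ dirty vertices.
\end{definition}

Clusters may merge and split between tests, so a cluster need not ever have been tested in its current form. The next lemma lets us ignore this.

\begin{lemma}\label{lem:same}
Fix $r$ and $i$. Two clean vertices joined by an edge outside $E_{i+1}$ have the same last test.
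\end{lemma}
\begin{proof}
Let the edge be $xy$, where the last test of $x$ is no earlier than that of $y$. Since $x$ is clean, $xy$ was present and outside $E_{i+1}$ at the time of that test. So the tested cluster also contained $y$.
\end{proof}

\begin{lemma}\label{lem:sound}
If the scale $r$ is settled, then $k\le303r$.
\end{lemma}
\begin{proof}
Suppose $k>303r$, and let $\beta$ be a haven in the current graph $M$. It is defined on all sets of at most $303r$ vertices; vertices that are no longer in $M$ are ignored in its argument. We prove the following for $i=h,h-1,\dots,0$:
\begin{quote}
$(*_i)$\quad There is a set $Y$ with $|Y|\le122r$ such that no vertex of $\beta(Y)$ is incident to $E_i$.
\end{quote}
Since $M$ has no isolated vertices, $(*_0)$ is a contradiction. For $(*_h)$, take $Y=\emptyset$.

Let $Y$ witness $(*_{i+1})$. Then $\beta(Y)$ lies in a single level-$i$ cluster $X$. Let $D$ be the set of dirty vertices of $X$, and put $Y_0=Y\cup D$, so that $|Y_0|\le123r$. The set $B=\beta(Y_0)$ consists of clean vertices of $X$ and is connected by edges outside $E_{i+1}$. By Lemma~\ref{lem:same}, all its vertices have the same last test $\sigma$.

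Let $M_\sigma$ be the graph at the time of $\sigma$, and let $T$ be the terminal set used by $\sigma$. Below, regions and their neighborhoods $N(\cdot)$ refer to $M_\sigma$. Since $B$ is clean, a subset of $B$ that is connected in $M$ is also connected in $M_\sigma$.

We walk down the recursion of $\sigma$, keeping a region $Z$ such that
\[
\beta(Y_0\cup N(Z))\subseteq Z .
\]
This holds for the initial region, which contains $B$. Suppose that $Z$ was split by $P$. The set $Y_0\cup N(Z)\cup P$ has at most $123r+120r+60r=303r$ vertices. Its image $B'$ under $\beta$ lies in $B\cap(Z\setminus P)$ and is connected in $M_\sigma$, so it lies in a child $Z'$. As $N(Z')\subseteq N(Z)\cup P$, the set $\beta(Y_0\cup N(Z'))$ contains $B'$. This set lies in $B$, so it is connected in $M_\sigma$, and it avoids $N(Z')$. Hence it lies in $Z'$, and we continue with $Z'$.

The walk ends at a region $Z$ with $|T\cap Z|\le r$. Define
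\[
Y'=N(Z)\cup(T\cap Z)\cup D ,
\]
so that $|Y'|\le122r$. Note that $Y$ has been dropped; this is why no loss accumulates over the levels.

Call a vertex \emph{good} if it lies in $(X\cap Z)\setminus Y'$ and its last test is $\sigma$. All vertices of $\beta(Y_0\cup Y')$ are good, so $\beta(Y')$ contains a good vertex. A good vertex $x$ is clean and was in the cluster tested by $\sigma$, but it is not in $T$. So $x$ was not incident to $E_i$ at that time, and it is not incident to $E_i$ now.

Let $y\notin Y'$ be a neighbor of a good vertex $x$ in $M$. Since $xy\notin E_i\supseteq E_{i+1}$, we have $y\in X$. Since $y\notin D$, it is clean, and its last test is $\sigma$ by Lemma~\ref{lem:same}. Since $xy$ is also an edge of $M_\sigma$ and $y\notin N(Z)$, we have $y\in Z$. Thus $y$ is good. It follows that every vertex of $\beta(Y')$ is good, and $Y'$ witnesses $(*_i)$.
\end{proof}

The algorithm keeps a current scale $r$, initially $1$, and reports $\tau=\lceil r/48\rceil$. For $\tau$ updates it only maintains the structures of Section~\ref{sec:prelim} and the dirty marks. At the end of the last of these updates it runs Algorithm~\ref{alg:check}, and then it repeats.

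\begin{algorithm}[htb]
\caption{}\label{alg:check}
\begin{algorithmic}[1]
\Function{checkpoint}{}
  \State $r\gets\max\{1,r/64\}$
  \While{some cluster $X$ has at least $r$ dirty vertices for scale $r$ and its level}
    \State test $X$ at scale $r$
    \If{the test fails}
      \State $r\gets2r$
    \EndIf
  \EndWhile
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction that
\begin{equation}\label{eq:inv}
r/4<k\le303r
\end{equation}
holds after each checkpoint. It holds initially.

By Lemma~\ref{lem:medial}, \eqref{eq:inv} gives $r/24<t\le606r$. An update changes $t$ by at most $1$. After fewer than $\lceil r/48\rceil$ further updates we therefore have $r/48<t\le607r$. Hence $\tau\le t\le C\tau$ with $C=48\cdot607$.

When the next checkpoint starts, we have $t\le607r$ and $2t\ge t+1>r/48$. So $r/192<k\le3642r$. The first scale tried, $r'=\max\{1,r/64\}$, thus satisfies $r'/4<k=\OO(r')$. A failed test at scale $r'$ shows that $k>r'/2$, so the inequality $r'/4<k$ survives each doubling. Consequently only $\OO(1)$ scales are tried, and all are $\Theta(k)$. The loop ends with a settled scale, and Lemma~\ref{lem:sound} gives \eqref{eq:inv}.

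For the running time, we store the dirty marks and their counts in the connectivity structures. For each scale and level, we keep a list of the clusters with at least $r$ dirty vertices. This costs polylogarithmic time per change. An update creates amortized $n^{o(1)}$ dirty marks. A passed test costs $r\,n^{o(1)}$ and removes at least $r$ marks, which pay for it. A checkpoint has $\OO(1)$ failed tests, each of cost $k\,n^{o(1)}$, and these are paid for by the $\Omega(k)$ updates since the previous checkpoint.
\end{proof}

\section{Finding a small separator}\label{sec:sep}

\subsection{Algorithm overview}

Fix a component $K$ of $M$ and a set $W\subseteq V(K)$. The set $W$ is either a list, in which case we put $\ell=|W|$, or an $r$-region, in which case we put $\ell=r$. A subgraph is \emph{heavy} if it contains more than $|W|/2$ vertices of $W$. The main work is to prove the following.

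\begin{lemma}\label{lem:separate}
In $(k+\ell)\,n^{o(1)}$ time, $\textsc{separate}(K,W,r)$ either fails, in which case $k>r/2$, or returns a set $P$ of at most $30r$ vertices such that $K-P$ has no heavy component.
\end{lemma}

Call an edge set $J\subseteq E(K)$ \emph{dual-connected} if its dual edges form a connected subgraph $J^*$ of the dual of $K$. Equivalently, any two edges of $J$ are linked by a sequence of edges of $J$ in which consecutive edges share a face.

The components of $K-J$ correspond to the faces of $J^*$. For such a component $D$, a \emph{stub} is a half-edge of $J$ at a vertex of $D$. An edge of $J$ with both ends in $D$ gives two stubs. The \emph{perimeter} of $D$ is its number of stubs, and $\partial D$ is the set of edges of $J$ with an end in $D$. We use two standard facts about the faces of a plane graph, stated here through duality.

\begin{fact}\label{fact:disk}
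Let $J\neq\emptyset$ be dual-connected and let $D$ be a component of $K-J$. Then $\partial D$ is dual-connected, and $D$ is a component of $K-\partial D$. The face of $J^*$ containing $D$ is a disk, and the stubs of $D$ reach its boundary in a cyclic order.
\end{fact}

\begin{fact}\label{fact:tree}
Let $U\subseteq E(K)$ have maximal dual-connected subsets $J_1,\dots,J_p$. Form a graph whose nodes are the sets $J_j$ and the components of $K-U$, joining $J_j$ to $D$ when an edge of $J_j$ has an end in $D$. This graph is a tree.
\end{fact}

We call it the \emph{nesting tree} of $U$. Every edge of $K$ either belongs to a component of $K-U$, or belongs to some $J_j$ and has both ends in neighbors of $J_j$. Therefore each component of $K-J_j$ lies within one branch of the tree at $J_j$. Likewise, each component of $K-V(D)$ lies within one branch at $D$.

\paragraph{Basic computations.} Given $U$, we can compute the nesting tree, the stubs, and the number of vertices of $W$ in each component of $K-U$, in $(|U|+\ell)\,n^{o(1)}$ time. The face trees identify the two faces at each edge, and this gives the sets $J_j$. Temporarily deleting $U$ from the connectivity structure identifies the components. If $W$ is a list, we then query each of its vertices. If $W$ is a region, we also delete the edges at $N(W)$. This breaks $W$ into components that are found from the endpoints of $U$, or leaves it whole, and we add up their sizes. Finally, the stub following a given stub in the cyclic order is found by searching along a face for the next edge of $U$.

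\subsection{\textsc{descend}}

The first step finds a separator that may be too large, but is dual-connected. It is not enough to take the terminals of a cluster that splits $W$, since their edges may form many curves that are far apart.

\begin{lemma}\label{lem:descend}
In $(k+\ell)\,n^{o(1)}$ time we can find either a vertex $x$ such that $K-x$ has no heavy component, or a dual-connected set $H$ of at most $4\Gamma k$ edges such that $K-H$ has no heavy component.
\end{lemma}
\begin{proof}
Call a cluster $X\subseteq K$ \emph{central} if $K-V(X)$ has no heavy component. The cluster $K$ of level $h-1$ is central, and a central cluster of level $-1$ is the required vertex. Given a central cluster $X$ of level $i\ge0$, we find either $H$ or a central cluster of level $i-1$.

Let $U$ consist of the edges of $E_i$ with an end in $X$, so $|U|\le4\Gamma k$. If $U$ is empty, then $X$ is also a cluster of level $i-1$, and we are done. Otherwise the components of $K-U$ are of two kinds: the level-$(i-1)$ clusters inside $X$, and the components of $K-V(X)$, which we call \emph{outer}.

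Let $F$ be an outer component. Both $F$ and $K-V(F)$ are connected, so the edges leaving $F$ are dual to a cycle. These are all the edges of $U$ with an end in $F$. Hence $F$ is a leaf of the nesting tree of $U$. It is not heavy, since $X$ is central.

Start at any node $J_j$ of the nesting tree. As long as some branch contains more than half of $W$, move into that branch. This walk never turns back and never enters an outer leaf. If it stops at a set $J_j$, we return $H=J_j$. If it stops at a cluster, that cluster is central. Each of the $\OO(\log n)$ levels needs one basic computation.
\end{proof}

\subsection{\textsc{shorten}}

\begin{lemma}\label{lem:shorten}
Let $J=\partial D$ be dual-connected, where $D$ is a component of $K-J$ whose perimeter $L$ satisfies $26r<L\le28r$. In $r\,n^{o(1)}$ time we can either conclude that $k>r/2$, or find a dual-connected set $J'\supseteq J$ with $|J'|\le30r$ such that every component of $K-J'$ inside $D$ has perimeter at most $26r$.
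\end{lemma}
\begin{proof}
Divide the cyclic order of the stubs into four consecutive arcs $A_1,A_2,A_3,A_4$, each with at least $\lfloor L/4\rfloor$ stubs. In the cut structure, delete $J$. Extend the stubs of $A_1$ to a new vertex $a$, and those of $A_3$ to a new vertex $c$, using paths of length two to avoid parallel edges. By Fact~\ref{fact:disk}, these $\OO(r)$ updates preserve the embedding. Ask for an $a$--$c$ cut, which has size $\OO(r)$ because $a$ has degree $\OO(r)$. Undo the changes and do the same for $A_2$ and $A_4$.

\emph{Suppose both cuts have more than $2r$ edges.} Then both minimum cuts have more than $r$ edges. By Menger's theorem there are more than $r$ edge-disjoint paths in $D$ from $A_1$ to $A_3$, using distinct stubs, and similarly from $A_2$ to $A_4$. A path uses two half-edges at each vertex it visits, and degrees are at most $4$. So each vertex lies on at most two paths of each family.

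Since the arcs alternate around a disk, each path of the first family shares a vertex with each path of the second. The unions of one path from each family are therefore connected and pairwise intersecting. Any set of at most $r/2$ vertices misses a path of each family, and hence misses one of these unions. Thus $k>r/2$.

\emph{Suppose instead that one cut $R$, say the one between $A_1$ and $A_3$, has at most $2r$ edges.} View $R$ as a set of stubs and edges of $D$, and let $R^\circ$ be the edges of $D$ in it. Let $J'$ be the maximal dual-connected subset of $J\cup R^\circ$ that contains $J$. Then $|J'|\le28r+2r$.

Let $D'\subseteq D$ be a component of $K-J'$. It lies within one branch at $J'$ of the nesting tree of $J\cup R^\circ$. That branch contains only one neighbor $F$ of $J'$, so all stubs of $D'$ are at vertices of $F$. Now $F$ is connected in $D-R^\circ$. Hence, for at least one of the arcs $A_1$ and $A_3$, all stubs of that arc at $F$ belong to $R$. The perimeter of $D'$ is therefore at most
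\[
L-\lfloor L/4\rfloor+2|R|\le21r+1+4r\le26r .\qedhere
\]
\end{proof}

\subsection{\textsc{sweep}}

Let $H$ be the edge set found by Lemma~\ref{lem:descend}. By searching $H^*$, order $H$ so that every prefix is dual-connected. Cut this order into consecutive chunks of at most $r$ edges, and run Algorithm~\ref{alg:sweep}.

\begin{algorithm}[htb]
\caption{}\label{alg:sweep}
\begin{algorithmic}[1]
\Function{sweep}{$H$}
  \State $J\gets\emptyset$; $D\gets K$
  \For{each chunk $I$, in order}
    \State $J\gets J\cup(I\cap E(D))$\label{line:add}
    \If{$K-J$ has no heavy component} \Return $J$\EndIf
    \State $D\gets$ the heavy component of $K-J$; $J\gets\partial D$
    \If{$D$ has perimeter greater than $26r$}
      \State apply Lemma~\ref{lem:shorten}, and fail if it concludes that $k>r/2$
      \State $J\gets J'$
      \If{$K-J$ has no heavy component} \Return $J$\EndIf
      \State $D\gets$ the heavy component of $K-J$; $J\gets\partial D$
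    \EndIf
  \EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
If $W\ne\emptyset$, then Algorithm~\ref{alg:sweep} either fails, in which case $k>r/2$, or returns a set $J$ of at most $30r$ edges such that $K-J$ has no heavy component.
\end{lemma}
\begin{proof}
We claim that at the start of each iteration:
\begin{itemize}
\item $D$ is the heavy component of $K-J$ and has perimeter at most $26r$;
\item $J=\partial D$ is empty or dual-connected; and
\item no edge of an earlier chunk is an edge of $D$.
\end{itemize}
This is true initially.

We first show that $J$ is dual-connected after line~\ref{line:add}. In the first iteration, $J$ is a prefix of $H$. In a later iteration, $D\ne K$, so $\partial D\neq\emptyset$. Consider the added edges in order. Each such edge $e$ shares a face with an earlier edge $e'$ of $H$. If $e'\in E(D)$, then $e'$ belongs to the current chunk and has already been added. Otherwise the boundary walk of that face contains both an edge of $D$ and an edge not in $D$, and so it contains an edge of $\partial D$. In either case, adding $e$ preserves dual-connectivity.

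When $J$ grows, any new heavy component lies inside the old one. After line~\ref{line:add}, it contains no edge of $I$ and has perimeter at most $26r+2r$. Thus Lemma~\ref{lem:shorten} applies when it is called, and together with Fact~\ref{fact:disk} it restores the claim. At all times $|J|\le30r$.

If the loop ran to completion, $D$ would be a connected heavy subgraph with no edge of $H$. This contradicts the choice of $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
If $W=\emptyset$, return $\emptyset$. Otherwise apply Lemma~\ref{lem:descend}. If it finds a vertex $x$, return $\{x\}$. If it finds $H$, run Algorithm~\ref{alg:sweep} and return one endpoint of each edge of $J$. There are $\OO(\Gamma k/r)=n^{o(1)}$ chunks, and each takes $(k+\ell)\,n^{o(1)}$ time.
\end{proof}

\subsection{\textsc{split}}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $K$ be the component containing $Z$. Compute
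\[
P_1=\textsc{separate}(K,N(Z),r)\quad\text{and}\quad P_2=\textsc{separate}(K,W,r),
\]
and fail if either call fails. Put $P=Z\cap(P_1\cup P_2)$, so $|P|\le60r$.

A child $Z'$ is connected and avoids $P_2$, so it contains at most half of $W$. It also lies in a component $F$ of $K-P_1$. Every neighbor of $Z'$ is in $P$ or in $N(Z)$, and those in $N(Z)$ are in $P_1$ or in $F$. Hence
\[
|N(Z')|\le|P_1|+|P_2|+|N(Z)|/2\le120r .
\]

Since no child contains all of $W$, the set $P$ is nonempty, and since $Z$ is connected, every child is adjacent to $P$. To list the children and their neighborhoods, temporarily delete the $\OO(r)$ edges at $N(Z)\cup P$ from the connectivity structure, and query their endpoints.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Reporting separators and bags}\label{sec:queries}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
Let $r$ be the current scale. Between updates we have $r/48<t\le607r$, so $k\le3642r$. Hence $r^\star=2^{13}r$ satisfies $2k\le r^\star=\OO(k)$, and no call at scale $r^\star$ can fail.

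\emph{Separators.} We find the components of the vertices of $Q$ by connectivity queries. If no component of $G$ contains more than half of $Q$, return $\emptyset$. If an isolated vertex does, return that vertex. Otherwise the component containing more than half of $Q$ is $G_K$ for a component $K$ of $M$. Form $W$ by choosing, for each $q\in Q\cap V(G_K)$, a vertex of $K$ that subdivides a corner at $q$. Return $\pi(P)$, where $P=\textsc{separate}(K,W,r^\star)$.

If $v\notin\pi(P)$, then the connected set $K_v$ from the proof of Lemma~\ref{lem:medial} avoids $P$. So for each component of $G_K-\pi(P)$, the sets $K_v$ of its vertices lie in a single component of $K-P$. It therefore contains at most $|W|/2\le|Q|/2$ vertices of $Q$.

\emph{Decompositions.} An isolated vertex has a single bag. For any other component $G_K$, the nodes are regions, and the root is $V(K)$. The children of a node $Z$ are those returned by $\textsc{split}(Z,Z,r^\star)$, and its bag is $N(Z)\cup P$. Each bag has at most $180r^\star$ vertices. A child is at most half as large as its parent, so the depth is $\OO(\log n)$.

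This is a tree decomposition of $K$. Indeed, each vertex $x$ is in the set $P$ of exactly one node. The other bags containing $x$ are those of the descendants $Z'$ of that node with $x\in N(Z')$, and together with that node they form a subtree. For an edge $xy$, consider the deepest region containing both ends. One end, say $x$, is in its set $P$. Then $x$ is in the bag of that region and of every smaller region containing $y$, including the one whose set $P$ contains $y$.

By Lemma~\ref{lem:medial}, applying $\pi$ gives a tree decomposition of $G_K$ of width $\OO(t)$. We expand a node when it is first queried, in $t\,n^{o(1)}$ time. We keep the result, and the choice of $K$, until the next update.
\end{proof}

\section{Conclusion}

The treewidth of a fully-dynamic planar graph can be approximated within a constant factor in amortized $n^{o(1)}$ time per update, with no dependence on the width. Our constant, about $3\cdot10^4$, is large, and we have not tried to reduce it. Also, our decomposition is computed on demand rather than stored, so it does not maintain dynamic programming tables as those of~\cite{KMNPS,Kor} do. We leave open whether a decomposition of width $\OO(t)$ can be maintained explicitly within the same time, and whether the update time can be made polylogarithmic.

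\end{document}
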